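\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\pbd}{\mathcal{PBD}_n}
\newcommand{\eps}{\epsilon}
\newcommand{\dtv}{d_{TV}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\yes}{\textbf{Yes PBD}}
\newcommand{\no}{\textbf{No PBD}}
\newcommand{\algbox}[2]{\begin{center}\fbox{\begin{minipage}{0.94\textwidth}\textbf{#1}#2\end{minipage}}\end{center}}

\title{Optimal Testing of Poisson Binomial Distributions}
\author{Claude}
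\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many samples are needed to test whether a distribution on $\{0,\ldots,n\}$ is the law of a sum of $n$ independent Bernoullis, or is $\eps$-far from all such laws. With error probability $\delta$, the answer is $\Theta\big((n^{1/4}\sqrt{\log(1/\delta)}+\log(1/\delta))/\eps^2\big)$, with no assumed relation among $n$, $\eps$ and $\delta$. Earlier testers lose powers of $\log(1/\eps)$, and for very small $\eps$ some such loss is unavoidable for a tester that learns the distribution. Our tester avoids learning in that range. Its analysis rests on a structural result: at every point and every scale, the class of Poisson Binomial distributions is close to a quasi-polynomial number of parallel affine subspaces.
\end{abstract}

\section{Introduction}

How many observations of a count does it take to check that the count could have been produced by $n$ independent yes/no decisions? The law of a sum of $n$ independent Bernoullis is called a Poisson Binomial distribution (PBD), and we write $\pbd$ for the set of these laws. Acharya and Daskalakis~\cite{AD15} formalized the question as follows.

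\medskip\noindent{\sc PbdTesting:} The input is $\eps,\delta>0$ and independent samples from a distribution $P$ on $\{0,\ldots,n\}$. With probability at least $1-\delta$, answer \yes\ if $P\in\pbd$, and \no\ if $\dtv(P,\pbd)>\eps$.

\medskip For constant $\delta$, they gave a tester, later improved by Canonne, Diakonikolas and Stewart~\cite{CDS18}. The two sample bounds are, respectively,
\[
O\Big(\frac{n^{1/4}\log^{1/2}(1/\eps)}{\eps^2}+\frac{\log^{2.5}(1/\eps)}{\eps^6}\Big)
\qquad\text{and}\qquad
O\Big(\frac{n^{1/4}\log^{1/4}(1/\eps)}{\eps^2}+\frac{\log^{2}(1/\eps)}{\eps^2}\Big).
\]
The second is the best published bound that we know of. Repetition reduces the error to $\delta$ at the price of a factor $\log(1/\delta)$. The lower bound of~\cite{AD15} is $\Omega(n^{1/4}/\eps^2)$.

Both testers learn $P$ whenever $P\in\pbd$, and no tester that does so can close the gap. Learning a PBD requires $\Omega(\sqrt{\log(1/\eps)}/\eps^2)$ samples, already for $n=\Theta(\log(1/\eps))$~\cite{DKS16a}. For such $n$ this is $\Omega(\sqrt n/\eps^2)$, the cost of learning an arbitrary distribution with the same effective support. There is also reason to suspect that testing is just as hard. Near a PBD with many repeated parameters, $\pbd$ is cut out by many inequalities, and testing membership in an orthant is nearly as hard as estimation~\cite{BCG18}.

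We show that neither obstacle affects the sample complexity of testing.

\begin{Theorem}\label{thm:main}
For all $n\ge2$, $0<\eps<1$ and $0<\delta\le1/3$, {\sc PbdTesting} can be solved with
\[
O\left(\frac{n^{1/4}\sqrt{\log(1/\delta)}+\log(1/\delta)}{\eps^2}\right)
\]
samples. For $\delta=1/3$, it can be solved with $O(n^{1/4}/\eps^2)$ samples in time $\tilde O(n^{1/4}/\eps^2)+(1/\eps)^{O(\log\log(1/\eps))}$.
\end{Theorem}

The proof occupies Sections~\ref{sec:test} and~\ref{sec:structure}. The running time matches that of~\cite{CDS18} up to logarithmic factors, and we do not try to improve it. In Section~\ref{sec:lower} we show that the sample bound is tight in all three parameters.

\begin{Theorem}\label{thm:lower}
There is an absolute constant $\eps_0>0$ such that, for all $n\ge2$, $0<\eps\le\eps_0$ and $0<\delta\le1/3$, {\sc PbdTesting} requires $\Omega\big((n^{1/4}\sqrt{\log(1/\delta)}+\log(1/\delta))/\eps^2\big)$ samples.
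\end{Theorem}

For constant $\delta$ this is the lower bound of~\cite{AD15}, whose proof assumes $\eps>100/\sqrt n$. Our proof also covers small $\eps$.

\subsection{Related work and our approach}

Testing identity to a known distribution on $d$ points takes $\Theta((\sqrt{d\log(1/\delta)}+\log(1/\delta))/\eps^2)$ samples~\cite{Pan08,VV14,DGPP18}. The Binomial distribution with parameter $1/2$ has most of its mass on $\Theta(\sqrt n)$ points. So Theorem~\ref{thm:main} says that testing against all of $\pbd$ costs no more than testing against this one member. General methods for testing families, which also pay for learning, appear in~\cite{ADK15,CDGR16,CDS18}. Gouri\'eroux and Lu~\cite{GL26} study asymptotic tests of the Poisson Binomial hypothesis for fixed $n$.

\paragraph{Our Approach.} We distinguish two cases, according to a large absolute constant $a$.

\begin{itemize}
\item \textbf{Coarse case: $n\ge\log^a(1/\eps)$.} Here learning is affordable. We follow the scheme of Acharya, Daskalakis and Kamath~\cite{ADK15}: learn in a $\chi^2$-type norm, then run an identity test that tolerates errors in that norm. Heavy-tailed weights remove the factor $\log^{1/4}(1/\eps)$. To get the right dependence on $\delta$ we clip the terms of the statistic, an idea taken from Catoni~\cite{Cat12}; see also~\cite{GP22}.

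\item \textbf{Fine case: $n<\log^a(1/\eps)$.} Here learning can be too expensive. We fit a PBD to one batch of samples by least squares, and check whether the residual correlates with a fresh batch. (Two-batch linear statistics are also used in~\cite{GHP23}.) The fit may be much farther than $\eps$ from $P$. We show that almost all of this error lies in directions along which $\pbd$ is flat, and that the statistic does not see those directions.
\end{itemize}

The flatness statement is our main contribution. Distances in it are Euclidean.

\begin{Theorem}[Local structure]\label{thm:structure}
Let $n\ge2$, $Q\in\pbd$, $r>0$ and $0<\gamma\le1/2$, and let $\cB=\{P\in\pbd:\|P-Q\|_2\le r\}$. There are a linear subspace $V\subseteq\RR^{n+1}$ and vectors $R_1,\ldots,R_M\in\RR^{n+1}$, with $\log M=O(\log^4(n/\gamma))$, such that:
\begin{enumerate}
\item[(a)] $\dist(P+v,\pbd)\le\gamma r$ for all $P\in\cB$ and all $v\in V$ with $\|v\|_2\le r$;
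\item[(b)] every $P\in\cB$ is within distance $\gamma r$ of one of the affine spaces $R_j+V$.
\end{enumerate}
\end{Theorem}

The bound on $M$ does not depend on $r$, and this is what lets us handle arbitrarily small $\eps$. The proof plays the zeros of a normal vector of $\pbd$ against the sign changes of a difference of two root-counting functions. Such counting is classical in the Markov moment problem~\cite{KN77}, and is related to the work of Arnold, Givental and Kostov on Vandermonde maps (see~\cite{Kos89}). The factorization that we deduce from it is modeled on that of generalized Nevanlinna functions~\cite{DLLS00}. We then use a rational function of Zolotarev--Newman type~\cite{New64}, in the spirit of low-rank bounds for Cauchy matrices~\cite{BT17}.

\section{Preliminaries}

Distributions on $\{0,\ldots,n\}$ are vectors in $\RR^{n+1}$, and $\dtv(P,R)=\frac12\|P-R\|_1$. For a positive vector $w$, let $\ip uv_w=\sum_iu(i)v(i)/w(i)$, with norm $\|\cdot\|_w$ and distance $\dist_w$. By Cauchy--Schwarz, $\|v\|_1^2\le\|v\|_w^2\sum_iw(i)$. Throughout,
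\[
L=\log(1/\eps),\qquad\lambda=\log(20/\delta),\qquad k=\big\lceil C(n^{1/4}\sqrt\lambda+\lambda)/\eps^2\big\rceil,
\]
where $C$ is a large absolute constant.

We use two known results on PBDs. The second is needed only for the running time.

\begin{Theorem}[\cite{DP15}]\label{thm:cover}
For every $\tau\in(0,1/2)$ there is a computable subset of $\pbd$, of size at most $n^2+n(1/\tau)^{O(\log^2(1/\tau))}$, that comes within total variation distance $\tau$ of every PBD.
\end{Theorem}

\begin{Theorem}[\cite{DKS16b}]\label{thm:dks}
Every $P\in\pbd$ is within total variation distance $\tau$ of a member of $\pbd$ with $O(\log(1/\tau))$ distinct parameters. Such a member can be found with probability $9/10$, from $\tilde O(1/\tau^2)$ samples of $P$, in time $(1/\tau)^{O(\log\log(1/\tau))}$.
\end{Theorem}

For a PBD $P$ with mean $\mu_P$ and variance $\sigma_P^2\le n/4$, put
\[
s_P=1+\sigma_P,\qquad w_P(i)=\frac{s_P}{s_P^2+(i-\mu_P)^2}.
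\]
Then $\sum_iw_P(i)\le5$ and $\sum_iP(i)/w_P(i)=s_P+\sigma_P^2/s_P\le3\sqrt n$. We will also use the identity
\begin{equation}\label{eq:modulus}
|1-p+pe^{\ii\theta}|^2=1-4p(1-p)\sin^2(\theta/2).
\end{equation}

\begin{Lemma}\label{lem:envelope}
Let $P,R\in\pbd$.
\begin{enumerate}
\item[(a)] $P(i)=O(e^{-|i-\mu_P|/s_P}/s_P)$. In particular, $P(i)=O(w_P(i))$.
\item[(b)] If $\dtv(P,R)\le\tau\le1/4$, then $s_R=\Theta(s_P)$, $w_R(i)=\Theta(w_P(i))$, and $\|P-R\|_{w_P}=O(\tau\log^2(1/\tau))$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) By~\eqref{eq:modulus}, the characteristic function of $P$ has modulus at most $\exp(-2\sigma_P^2\sin^2(\theta/2))$. Fourier inversion gives $\max_iP(i)=O(1/s_P)$. For $t=\pm1/s_P$, the tilted law $P_t(i)\propto e^{ti}P(i)$ is a PBD of variance at least $\sigma_P^2/e$, so the same bound holds for it. Now use $P(i)=P_t(i)e^{-t(i-\mu_P)}\EE_Pe^{t(X-\mu_P)}$ and $\EE_Pe^{t(X-\mu_P)}\le e^{t^2\sigma_P^2}\le e$.

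(b) The interval $\mu_P\pm2s_P$ has $P$-mass above $3/4$, hence $R$-mass above $1/2$. By (a), $s_R=O(s_P)$, and the reverse bound is symmetric. This interval also meets $\mu_R\pm2s_R$, so $|\mu_P-\mu_R|=O(s_P)$. Thus $w_R=\Theta(w_P)$.

The two characteristic functions differ by at most $\min\{2\tau,2\exp(-\Omega(\sigma^2\theta^2))\}$ on $[-\pi,\pi]$, where $\sigma=\min\{\sigma_P,\sigma_R\}$. So $\|P-R\|_\infty=O(\tau\sqrt{\log(1/\tau)}/s_P)$. Use this bound within distance $O(s_P\log(1/\tau))$ of $\mu_P$, and use (a) farther out. We get $\max_i|P(i)-R(i)|/w_P(i)=O(\tau\log^{2.5}(1/\tau))$. Multiplying by $\|P-R\|_1\le2\tau$ bounds $\|P-R\|_{w_P}^2$.
\end{proof}

\begin{Lemma}\label{lem:conc}
Let $\hat P$ be the empirical distribution of $k$ samples from any distribution $P$, and let $\eta=\hat P-P$.
\begin{enumerate}
\item[(a)] For each $h\ge1$, each of the following holds with probability at least $1-e^{-\lambda}$:
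\[
\|\eta\|_2\le2\sqrt{\lambda/k},\qquad\max_{|H|\le h}\Big|\sum_{i\in H}\eta(i)\Big|\le\sqrt{h/k}+\sqrt{\lambda/k}.
\]
\item[(b)] Suppose $w(i)\ge\max\{P(i),1/(4n^2)\}$ for all $i$. For every fixed $y$ and $0<b\le1/(3n)$,
\[
\Pr\big(|\ip\eta y_w|>b\|y\|_w\big)\le2e^{-kb^2/3}.
\]
\item[(c)] For such $w$, with probability at least $1-e^{-\lambda}$,
\[
\|\eta\|_w\le2\sqrt{\textstyle\frac1k\sum_iP(i)/w(i)}+\sqrt{2\lambda/k}+6n\lambda/k.
\]
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (a) follows from $\EE\|\eta\|_2\le1/\sqrt k$ and McDiarmid's inequality. If $\|y\|_w=1$ and $X\sim P$, then $y(X)/w(X)$ has second moment at most $1$ and modulus at most $2n$. So (b) is Bernstein's inequality.

For (c), we use Bousquet's inequality~\cite{Bou02} in the following form. A supremum $Z$ of averages of $k$ centered i.i.d.\ variables, each of variance at most $1$ and modulus at most $B$, satisfies $Z\le2\EE Z+\sqrt{2\lambda/k}+4B\lambda/(3k)$ with probability at least $1-e^{-\lambda}$. Take $B=4n$, and note that $\EE\|\eta\|_w^2\le\frac1k\sum_iP(i)/w(i)$.
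\end{proof}

The last tool is a standard form of minimum distance estimation (compare~\cite{DL01}).

\begin{Lemma}\label{lem:select}
Let $\|\cdot\|$ be a norm on $\RR^{n+1}$ such that $\EE_Ph^2=O(1)$ for every function $h$ of dual norm $1$. Suppose we are given $M$ distributions, one of which is within $\beta\le1$ of $P$. From $O((\log M+\lambda)/\beta^2)$ samples we can select one within $5\beta$ of $P$, with probability at least $1-e^{-\lambda}$.
\end{Lemma}

\begin{proof}
For each pair of candidates, fix an $h$ of dual norm $1$ that attains the norm of their difference. By the median of means and a union bound, all the values $\EE_Ph$ can be estimated to within $\beta$. Output any candidate whose expectations are all within $2\beta$ of the estimates. The good candidate qualifies, and two qualifying candidates are within $4\beta$ of each other.
\end{proof}

\section{Testing PBDs}\label{sec:test}

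Fix a large absolute constant $a\ge12$. Lowering $\eps$ to a small absolute constant changes our bounds only by a constant factor. We may therefore assume that $\eps$ is small, and in particular that
\begin{equation}\label{eq:fine}
n<L^a\quad\text{implies}\quad\eps\le(1000n)^{-10}.
\end{equation}
We run Algorithm~1 if $n\ge L^a$, and Algorithm~2 otherwise.

\subsection{Coarse case}

Constants are chosen in this order: $c_1$ small, $C$ large, $c_2$ small. Let $\psi(y)=\max\{-1,\min\{y,1\}\}$ and $\theta=c_1\min\{1,\sqrt\lambda/n^{1/4}\}$, so that
\begin{equation}\label{eq:theta}
c_1C\lambda\le\theta k\eps^2\le3c_1C\lambda.
\end{equation}

\algbox{Algorithm 1: Coarse test}{
\begin{enumerate}
\item Learn $R\in\pbd$ as in Claim~\ref{clm:learn}. Put $W_i=\max\{10^{10},kw_R(i)/\theta\}$.
\item Form empirical distributions $\hat P$ and $\hat R$ from $k$ samples each of $P$ and $R$. Output \no\ if $\hat R(H)-\hat P(H)>\eps/4$ for some set $H$ with $|H|\le500\lambda$.
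\item Draw two batches from $P$ and two from $R$, of independent $\mathrm{Poisson}(k)$ sizes. Let $X_i,Y_i$ and $X_i',Y_i'$ be their counts of the symbol $i$, and put $Z_i=(X_i-X_i')(Y_i-Y_i')/W_i$.
\item Output \yes\ if $\sum_i\psi(Z_i)<3\lambda$, and \no\ otherwise.
\end{enumerate}}

\begin{Claim}\label{clm:learn}
If $n\ge L^a$, then $O(k)$ samples suffice to output a PBD $R$ with the following property. If $P\in\pbd$, then $\|P-R\|_{w_R}\le c_2\eps$ with probability at least $1-2e^{-\lambda}$.
\end{Claim}

\begin{proof}
Take the cover of Theorem~\ref{thm:cover} with $\tau=c\eps/L^2$, for a small constant $c$. The logarithm of its size is $O(\log n+L^3)=O(n^{1/4})$. Lemma~\ref{lem:select} with the $\ell_1$ norm and $\beta=1/10$ gives a PBD $Q$ with $\dtv(P,Q)\le1/4$.

By Lemma~\ref{lem:envelope}, $P=O(w_Q)$, so Lemma~\ref{lem:select} also applies to $\|\cdot\|_{w_Q}$. By Lemma~\ref{lem:envelope}(b), the cover has a member within $c'\eps$ of $P$ in this norm, where $c'\to0$ as $c\to0$. We obtain $R$ with $\|P-R\|_{w_Q}\le5c'\eps$. Then $\dtv(P,R)\le1/4$, so $w_R=\Theta(w_Q)$. If either selection returns nothing, output any PBD.
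\end{proof}

Fix $R$ and put $\Delta=P-R$. Define
\[
m_i=\frac{k^2\Delta(i)^2}{W_i},\qquad b_i=\frac{2kR(i)}{W_i},\qquad v_i=\frac{k(P(i)+R(i))}{W_i}\le b_i+\sqrt{m_i/W_i}.
\]
We have $b_i\le2\theta R(i)/w_R(i)$. By Lemma~\ref{lem:envelope}(a), $b_i=O(\theta)$ and $\sum_ib_i^2=O(\theta^2\sqrt n)$. Choose $c_1$ so that $b_i\le10^{-6}$ and $3\sum_ib_i^2\le\lambda$.

\begin{Claim}\label{clm:mgf}
For every $P$ and $i$,
\[
\EE e^{\psi(Z_i)}\le e^{3m_i+3b_i^2}\qquad\text{and}\qquad\EE e^{-\psi(Z_i)}\le e^{-\min\{m_i,1\}/100+3b_i^2}.
\]
\end{Claim}

\begin{proof}
The counts are independent Poisson variables. Hence $\EE Z_i=m_i$ and
\[
\EE Z_i^2=(m_i+v_i)^2\le3m_i^2+3b_i^2+m_i/4.
\]
The inequality $e^{\pm\psi(y)}\le1\pm y+y^2$ holds for all real $y$. It gives the first bound, and also the second when $m_i\le1/12$.

If $m_i>1/12$, then $v_i/m_i\le12b_i+\sqrt{12/W_i}\le10^{-4}$. By Chebyshev's inequality, with probability at least $1-8v_i/m_i$ both $X_i-X_i'$ and $Y_i-Y_i'$ are within $k|\Delta(i)|/2$ of their mean $k\Delta(i)$. In that event $Z_i\ge m_i/4>1/48$. So $\EE e^{-\psi(Z_i)}\le e^{-1/48}+8e\cdot10^{-4}\le e^{-1/100}$.
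\end{proof}

\paragraph{Finishing the Coarse Case.} By Lemma~\ref{lem:conc}(a), except with probability $2e^{-\lambda}$, both $\hat P$ and $\hat R$ are accurate to $\eps/20$ on every set of size at most $500\lambda$. Condition on this.

Suppose $P\in\pbd$ and $\|\Delta\|_{w_R}\le c_2\eps$. For small $c_2$ we have $\dtv(P,R)\le\eps/10$, so line~2 does not reject. By~\eqref{eq:theta}, we also have $3\sum_im_i\le3\theta k\|\Delta\|_{w_R}^2\le\lambda$. The $Z_i$ are independent, so Claim~\ref{clm:mgf} and Markov's inequality show that line~4 rejects with probability at most $e^{-3\lambda+\lambda+\lambda}=e^{-\lambda}$.

Suppose $\dtv(P,\pbd)>\eps$, so that $\sum_i(R(i)-P(i))_+>\eps$. If $\sum_i\min\{m_i,1\}\ge500\lambda$, then line~4 accepts with probability at most $e^{3\lambda-5\lambda+\lambda}=e^{-\lambda}$. Otherwise, $H=\{i:m_i>1\}$ has at most $500\lambda$ elements. Let $I=\{i:|i-\mu_R|\le\sqrt{n/\eps}\}$, so that $R(I)\ge1-\eps/4$. By Cauchy--Schwarz and~\eqref{eq:theta},
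\[
\Big(\sum_{i\in I\setminus H}|\Delta(i)|\Big)^2\le\frac{500\lambda}{k^2}\sum_{i\in I}W_i
=O\Big(\frac{\lambda\sqrt{n/\eps}}{k^2}+\frac\lambda{\theta k}\Big)\le\frac{\eps^2}{16}
\]
for large $C$. Hence $\sum_{i\in H}(R(i)-P(i))_+\ge\eps/2$, and line~2 rejects.

\subsection{Fine case}

Put $\rho=5\sqrt{(\sqrt n+\lambda)/k}$. The choice of $k$ gives $\rho\le n\eps$ and $\rho\sqrt{\lambda/k}\le5\eps^2/C$.

\algbox{Algorithm 2: Fine test}{
\begin{enumerate}
\item Let $\hat P_0,\hat P_1,\hat P_2$ be the empirical distributions of three independent batches of $k$ samples. Output \no\ if $\Var(\hat P_0)>n$. With $\hat\mu$ the mean of $\hat P_0$, put
\[
w(i)=\hat P_0(i)+\frac{\sqrt n}{n+(i-\hat\mu)^2}.
\]
\item Find $R\in\pbd$ with $\|\hat P_1-R\|_w^2\le\dist_w(\hat P_1,\pbd)^2+\eps^3$. Put $f=\hat P_1-R$. Output \no\ if $\|f\|_w^2>\rho^2+\eps^3$.
\item Output \yes\ if $S=\ip f{\hat P_2-R}_w$ is less than $\eps^2/4$, and \no\ otherwise.
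\end{enumerate}}

The analysis has four steps. We use~\eqref{eq:fine} throughout to absorb powers of $n$.

\paragraph{Step 1: The weights.} By Lemma~\ref{lem:conc}(a), $\|\hat P_0-P\|_2\le\eps$ except with probability $e^{-\lambda}$. Fix such a $\hat P_0$. If $P\in\pbd$, then $\Var(\hat P_0)\le n/4+(n+1)n^2\eps\le n$, so line~1 does not reject. For any $P$, if line~1 does not reject, then
\[
P\le w,\qquad\frac1{4n^2}\le w\le2,\qquad\sum_iw(i)\le6,\qquad\sum_i\frac{P(i)}{w(i)}\le\sqrt n+\frac{\Var(\hat P_0)}{\sqrt n}+1\le3\sqrt n.
\]
In particular, $\|v\|_2/\sqrt2\le\|v\|_w\le2n\|v\|_2$ for all $v$.

Put $\eta=\hat P_1-P$. By Lemma~\ref{lem:conc}(c), $\|\eta\|_w\le\rho$ except with probability $e^{-\lambda}$. On this event a PBD is not rejected in line~2. It remains to analyze line~3, where we may assume $\|f\|_w\le2n\eps$ and therefore $\|P-R\|_w\le3n\eps$.

\paragraph{Step 2: The flat directions.} Let $Q$ be a PBD nearest to $P$ in $\|\cdot\|_w$. Apply Theorem~\ref{thm:structure} at $Q$ with $r=20n\eps$ and $\gamma=10^{-11}n^{-5}$. The resulting $V$ and $R_1,\ldots,R_M$ do not depend on $\hat P_1$ or $\hat P_2$, and $\log M=O(\log^4(2n))$. Since $\|R-Q\|_w\le6n\eps$, we have $R\in\cB$.

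Let $\Pi$ be the orthogonal projection with kernel $V$, with respect to $\ip\cdot\cdot_w$. Put $\alpha=2n\gamma r$ and $\beta^2=\eps^3+3\alpha r$. Our parameters satisfy
\[
r\beta\le\eps^2/100,\qquad\alpha r\le\beta^2\le\eps^2/100.
\]
Applying Theorem~\ref{thm:structure}(a) to $v=(I-\Pi)(Y-R')$ gives
\begin{equation}\label{eq:slide}
\dist_w(Y,\pbd)\le\|\Pi(Y-R')\|_w+\alpha\qquad\text{whenever }R'\in\cB\text{ and }\|Y-R'\|_w\le r/2.
\end{equation}
Take $Y=\hat P_1$ and recall the choice of $R$. For each $R'$ allowed in~\eqref{eq:slide},
\begin{equation}\label{eq:opt}
\|f\|_w^2\le\|\Pi(\hat P_1-R')\|_w^2+\beta^2.
\end{equation}
With $R'=R$, this says that $\|(I-\Pi)f\|_w\le\beta$.

\paragraph{Step 3: What the statistic measures.} Put $y=\Pi(P-R)$ and $y_j=\Pi(P-R_j)$. By Lemma~\ref{lem:conc}(b), the bounds $|\ip\eta{y_j}_w|\le\eps\|y_j\|_w/100$ hold for all $j$, except with probability $2Me^{-k\eps^2/30000}$. This is at most $e^{-\lambda}$ for large $C$, since $k\eps^2\ge C(n^{1/4}+\lambda)$.

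By Theorem~\ref{thm:structure}(b), $\|y-y_j\|_w\le\alpha$ for some $j$. Hence
\begin{equation}\label{eq:noise}
|\ip\eta y_w|\le\frac\eps{100}\big(\|y\|_w+\alpha\big)+\rho\alpha\le\frac{\eps\|y\|_w+\eps^2}{100}.
\end{equation}
Since $f=\eta+(P-R)$, we can write
\[
S=\|y\|_w^2+\ip\eta y_w+\ip{(I-\Pi)f}{P-R}_w+\ip f{\hat P_2-P}_w.
\]
The third term has modulus at most $\beta r\le\eps^2/100$. The vector $f$ is independent of $\hat P_2$. So by Lemma~\ref{lem:conc}(b), except with probability $2e^{-\lambda}$, the fourth term has modulus at most $\sqrt{3\lambda/k}\,(\rho+\eps^{3/2})\le\eps^2/100$. Therefore
\begin{equation}\label{eq:stat}
\big|S-\|y\|_w^2\big|\le\frac{\eps\|y\|_w+3\eps^2}{100}.
\end{equation}

\paragraph{Step 4: Finishing the Fine Case.} Suppose $P\in\pbd$, so that $Q=P$. Using~\eqref{eq:opt} with $R'=P$,
\[
\|\Pi\eta+y\|_w^2=\|\Pi f\|_w^2\le\|\Pi\eta\|_w^2+\beta^2.
\]
Expanding the left side and using~\eqref{eq:noise}, we get $\|y\|_w^2\le0.02\,\eps\|y\|_w+0.03\,\eps^2$. So $\|y\|_w\le\eps/5$, and~\eqref{eq:stat} gives $S<\eps^2/4$.

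Suppose $\dtv(P,\pbd)>\eps$. Then $\dist_w(P,\pbd)>2\eps/\sqrt6$. Applying~\eqref{eq:slide} with $Y=P$ and $R'=R$ gives $\|y\|_w\ge0.7\eps$, and~\eqref{eq:stat} gives $S>\eps^2/4$.

\subsection{Correctness and Complexity of the Overall Algorithm}

Let Algorithm~1 abort if one of its Poisson batch sizes exceeds $2k$. This has probability at most $4e^{-k/3}\le4e^{-\lambda}$. Both algorithms then use $O(k)$ samples and err with probability at most $9e^{-\lambda}\le\delta$. This proves the sample bound in Theorem~\ref{thm:main}, given Theorem~\ref{thm:structure}.

For the running time, set $\delta=1/10$. We count word operations as in~\cite{DKS16b}.

In the coarse case, replace Claim~\ref{clm:learn} by the learner of Theorem~\ref{thm:dks} with $\tau=c\eps/L^2$, stopping it if it exceeds its time bound. By Lemma~\ref{lem:envelope}(b) it gives the same guarantee, now with probability $9/10$. It uses $L^{O(1)}/\eps^2$ samples, which is $O(n^{1/4}/\eps^2)$ when $a$ is large enough. A sample of $R$ is a sum of $O(L)$ Binomials, so it can be generated with negligible error in time $\mathrm{polylog}(n/\eps)$. Lines~2--4 involve only symbols that were drawn, and take time $\tilde O(k)$. The total error is below $1/3$.

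In the fine case, only line~2 needs comment. By Theorem~\ref{thm:dks} with $\tau=\eps^4$, it suffices to minimize, to additive error $\eps^3/2$, over PBDs with $O(L)$ distinct parameters. There are $(n+1)^{O(L)}$ choices of multiplicities. For each, the objective is a polynomial of degree at most $2n$ on a cube of dimension $O(L)$, and we may round its coefficients to $L^{O(1)}$ bits. Renegar's algorithm~\cite{Ren92} decides whether $m$ inequalities of degree $d$ in $D$ real variables, with $b$-bit coefficients, have a solution in time $(md)^{O(D)}b^{O(1)}$. Binary search on the value, and then on the coordinates, finds the required $R$. As $n<L^a$, the total time is $L^{O(L)}=(1/\eps)^{O(\log\log(1/\eps))}$.

\section{The Local Structure of PBDs}\label{sec:structure}

We now prove Theorem~\ref{thm:structure}. It suffices to treat $\gamma$ below a small absolute constant, and to prove (a) and (b) with $O(\gamma r)$ in place of $\gamma r$. In this section all norms are Euclidean unless marked otherwise. Set
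\[
J=\lceil\log_2(2n)\rceil,\qquad q=\lceil C'\log(n/\gamma)\rceil\ge6,\qquad T=2^Jq.
\]
We write $X\lesssim Y$ if $X\le T^{O(1)}Y$, with an absolute exponent that does not depend on $C'$. We choose the constant $C'$ so large that $3^{-q}T^{O(1)}\le\gamma^2/4$ for each of the finitely many such exponents below.

\subsection{Generating functions and their logarithms}

Pad vectors with zeros, so that $\pbd\subset\RR^{2n}$. For $v\in\RR^{2n}$ put
\[
\tilde v(x)=\sum_{j=0}^{2n-1}v(j)z^j,\qquad\text{where }z=\frac{x-1}{x+1}.
\]
Let $E$ be the set of the $2n$ values of $x$ for which $z^{2n}=-1$. Since $z=e^{\ii\theta}$ corresponds to $x=\ii\cot(\theta/2)$, the points of $E$ are purely imaginary, with moduli in $[1/(2n),2n]$. By Parseval's identity, $\ip uv=\frac1{2n}\sum_{x\in E}\overline{\tilde u(x)}\tilde v(x)$. In this way we identify $\RR^{2n}$ with the functions on $E$ that commute with complex conjugation. Every real rational function without poles on $E$ is then a vector of $\RR^{2n}$.

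If $P$ is the PBD with parameters $p_i$, then
\[
\tilde P(x)=\prod_{i=1}^n\frac{x-a_i}{x+1},\qquad a_i=2p_i-1\in[-1,1].
\]
We call the $a_i$ the \emph{roots} of $P$. On $E$ we have $0<|\tilde P|\le1$. With $N_P(t)=\#\{i:a_i>t\}$, the branch of the logarithm that vanishes at infinity is
\[
\log\tilde P(x)=\int_{-1}^1\frac{N_P(t)}{t-x}\,dt.
\]
We replace this integral by a Riemann sum. Divide $[-1,1]$ into intervals of equal length $h$, and put
\[
\Lambda_P(x)=h\sum_t\frac{N_P(t)}{t-x},
\]
where $t$ runs over their midpoints. The functions $N_P$ are monotone and bounded by $n$. So we can fix $h$ small enough that
\begin{equation}\label{eq:riemann}
|\Lambda_P-\log\tilde P|\le\gamma\min\{r,1\}\qquad\text{on $E$, for all }P\in\pbd.
\end{equation}
There are only finitely many functions $\Lambda_P$, and none of our bounds depends on $h$.

\begin{Claim}\label{clm:log}
For $P,R\in\pbd$, we have $|\tilde R\,(\Lambda_P-\Lambda_R)|\lesssim\|P-R\|+r$ on $E$.
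\end{Claim}

\begin{proof}
Let $d=\|P-R\|_1\lesssim\|P-R\|$, so that $|\tilde P-\tilde R|\le d$ on the imaginary axis. Fix $x\in E$. By~\eqref{eq:modulus}, $|\tilde R|$ does not decrease along that axis from $x$ to infinity. If $|\tilde R(x)|\ge2d$, then $|\tilde P/\tilde R-1|\le1/2$ on this whole ray. So $\log\tilde P-\log\tilde R$ is the principal logarithm of $\tilde P/\tilde R$ there, and $|\tilde R(\log\tilde P-\log\tilde R)|\le2d$ at $x$. If $|\tilde R(x)|<2d$, use $|\log\tilde P-\log\tilde R|\le2n/|x|\lesssim1$. In both cases, finish with~\eqref{eq:riemann}.
\end{proof}

Define the region $\Omega$, a union of two annular sectors, and the rational function $\phi$ by
\[
\Omega=\{x:1/T\le|x|\le T,\ |\mathrm{Re}\,x|\le|\mathrm{Im}\,x|\},\qquad
\phi(x)=\prod_{j=-J}^{J}\Big(\frac{x^2+4^j}{x^2-4^j}\Big)^q.
\]
The degree of $\phi$ is $m=2q(2J+1)=O(\log^2(n/\gamma))$. Its zeros lie in the interior of $\Omega$, and its poles are real. On $\Omega$ we have $|\Lambda_P|\le2n/|\mathrm{Im}\,x|\lesssim1$.

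\begin{Lemma}\label{lem:phi}
\begin{enumerate}
\item[(a)] We have $|\phi|\le3^{-q}$ on $E$, and $|\phi|\ge1/2$ on $\partial\Omega$.
\item[(b)] Let $U$ be a rational function whose poles are real. Write $U/\phi=S+e$, where $S$ is the sum of the principal parts of $U/\phi$ at the zeros of $\phi$. Then $e$ is analytic on $\Omega$, and $|e|\lesssim\max_{\partial\Omega}|U|$ on $E$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Consider the fractions in the definition of $\phi$. At $x\in E$ each has modulus at most $1$. For some $j$ we have $|x|^2/4^j\in[1/2,2]$, and that fraction has modulus at most $1/3$. On the straight parts of $\partial\Omega$, $x^2$ is imaginary and $|\phi|=1$. On the circular parts, the $j$th fraction has modulus at least $1-2\cdot4^{\pm j}/T^2$. Hence $|\phi|\ge1-8/(3q)\ge1/2$ there.

(b) Fix $x\in E$. The function $S(\zeta)/(\zeta-x)$ has all its poles inside $\Omega$ and is $O(|\zeta|^{-2})$ at infinity. So its integral over $\partial\Omega$ vanishes, and Cauchy's formula gives
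\[
e(x)=\frac1{2\pi\ii}\int_{\partial\Omega}\frac{U(\zeta)}{\phi(\zeta)(\zeta-x)}\,d\zeta.
\]
The contour has length $O(T)$ and is at distance at least $1/(4n)$ from $x$.
\end{proof}

\subsection{Normal vectors}

In this subsection, fix $R\in\pbd$ and $f\in\RR^{2n}\setminus\{0\}$ such that $R$ is a nearest point of $\pbd$ to $R+f$. Define
\[
\ell(H)=\frac1{2n}\sum_{x\in E}\overline{\tilde f(x)}\,\tilde R(x)H(x),\qquad g(t)=\ell\Big(\frac1{x-t}\Big).
\]
For a real rational function $H$ without poles on $E$, we have $\ell(H)=\ip f{\tilde RH}$. Since $\tilde R$ has no zeros on $E$, $g$ is a nonzero real rational function with all its poles in $E$.

For every PBD $R'$ we have $\ip f{R'-R}\le\frac12\|R'-R\|^2$. Moving a root $a$ of $R$ to $a+\tau$ changes $\tilde R$ by $-\tau\tilde R/(x-a)$. Replacing two copies of a repeated root $a$ by $a\pm\tau$ changes it by $-\tau^2\tilde R/(x-a)^2$. Letting $\tau\to0$, we obtain, for every root $a$ of $R$:
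\begin{equation}\label{eq:kkt}
g(a)\ge0\ \text{ if }a<1;\qquad g(a)\le0\ \text{ if }a>-1;\qquad g'(a)\ge0\ \text{ if $|a|<1$ and $a$ is repeated}.
\end{equation}
Let $y_1\le\cdots\le y_Z$ be the zeros of $g$ in $[-1,1]$, listed with multiplicity, and let $\Psi(x)=\prod_j(x-y_j)$. By partial fractions,
\begin{equation}\label{eq:annihilate}
\ell(B/\Psi)=0\qquad\text{for every polynomial $B$ with }\deg B<Z.
\end{equation}
The next lemma says that every difference $\Lambda_P-\Lambda_R$ has almost this form, up to a slowly varying factor.

\begin{Lemma}\label{lem:factor}
Let $P\in\pbd$, and suppose that $F=\Lambda_P-\Lambda_R$ is not identically zero. Then $F=AU/\Psi$, where $A$ is a polynomial of degree at most $Z$, and $U$ is a real rational function whose zeros and poles are real. Moreover, $\max_{\partial\Omega}|U|\lesssim|U(x)|$ for every $x\in E$.
\end{Lemma}

\begin{proof}
Put $\xi=N_P-N_R$. The poles $t_1<\cdots<t_\nu$ of $F$ are the midpoints at which $\xi\neq0$. They are simple and lie in $(-1,1)$. Call the gap $(t_i,t_{i+1}]$ \emph{rising} if $\xi(t_i)<0<\xi(t_{i+1})$, \emph{falling} if $\xi(t_i)>0>\xi(t_{i+1})$, and \emph{level} otherwise. The interior of a level gap contains a zero of $F$, because the residues at its ends have the same sign. A rising gap contains at least two roots of $R$, counted with multiplicity, because $N_P$ is nonincreasing and $\xi$ is integer valued.

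\smallskip\noindent\emph{Zeros of $g$ in rising gaps.} Let $\kappa\in\{-1,1\}$ be the sign of $g/\Psi$ on $[-1,1]$. Call an index $j\in\{0,\ldots,Z+1\}$ \emph{good} if $\kappa(-1)^{Z-j}=1$, so that good indices alternate with the others. A simple zero $y_j$ has $g'(y_j)>0$ exactly when $j$ is good. Also, $0$ is good if $g(-1)>0$, and $Z+1$ is good if $g(1)<0$.

By~\eqref{eq:kkt}, a rising gap contains either two consecutive terms of the list $(y_j)$, or a simple zero at which $g'>0$. In both cases it contains some $y_j$ with $j$ good. So any $b\ge1$ rising gaps give good indices $j_1<\cdots<j_b$, and $j_b-j_1\ge2b-2$. The convex hull of these gaps thus contains at least $2b-1$ zeros of $\Psi$.

\smallskip\noindent\emph{A local count.} Let $H=\Psi F$. We claim that, on every real interval, the poles of $H$ outnumber its zeros by at most $3$, with multiplicity. Suppose the interval contains a pole of $F$, and that among the gaps between the poles it contains, $b$ are rising and $e$ are level. At most $b+1$ are falling, so it contains at most $2b+e+2$ poles of $F$. It also contains at least $e$ zeros of $F$ and at least $2b-1$ zeros of $\Psi$. The claim follows.

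\smallskip\noindent\emph{A global count.} On the whole real line, the poles of $H$ outnumber its zeros by at most $1$. For this it suffices to show that the sequence $\xi(t_1),\ldots,\xi(t_\nu)$ has at most $Z$ sign changes. Let $b$ be the total number of rising gaps. If $\xi(t_1)>0$, then $R$ has a root $a\le t_1$, and $g(a)\ge0$. If $\xi(t_\nu)<0$, then $R$ has a root $a'>t_\nu$, and $g(a')\le0$.

If $b=0$, there is at most one sign change. When there is one, both $a$ and $a'$ exist, so $g$ vanishes in $[a,a']$ and $Z\ge1$.

If $b\ge1$, the number of sign changes is $2b-1+\mathbf 1[\xi(t_1)>0]+\mathbf 1[\xi(t_\nu)<0]$. When $\xi(t_1)>0$ we have $j_1\ge2$: either $a$ is a zero of $g$ to the left of all rising gaps, or $a=-1$ and $g(-1)>0$, in which case $0$ is good. In the same way, $\xi(t_\nu)<0$ gives $j_b\le Z-1$. Together with $j_b-j_1\ge2b-2$, this bounds the number of sign changes by $Z$.

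\smallskip\noindent\emph{Matching poles with zeros.} Let $x_1<\cdots<x_l$ be the real zeros and poles of $H$, with orders $o_1,\ldots,o_l$ (negative at poles). Define
\[
\beta_0=0,\qquad\beta_j=\max\{0,\beta_{j-1}-o_j\},\qquad U_0(x)=\prod_{j=1}^l(x-x_j)^{\beta_{j-1}-\beta_j}.
\]
Each $\beta_j$ is the excess of poles over zeros on some interval, so $0\le\beta_j\le3$. With $x_{l+1}=\infty$,
\[
\Big|\frac{U_0'(x)}{U_0(x)}\Big|=\Big|\sum_{j=1}^l\beta_j\int_{x_j}^{x_{j+1}}\frac{dt}{(x-t)^2}\Big|\le\frac{3\pi}{|\mathrm{Im}\,x|}.
\]
Since $\beta_{j-1}-\beta_j\le o_j$, the quotient $H/U_0$ is a polynomial. By the global count, it has $\sum_jo_j+\beta_l\ge\beta_l-1$ real zeros. Multiply $U_0$ by $\max\{\beta_l-1,0\}\le2$ of the corresponding linear factors. Call the result $U$, and put $A=H/U$.

At infinity, $U$ has order of growth at least $-1$, and $H=O(|x|^{Z-1})$. Hence $\deg A\le Z$. Also $|U'/U|\le12/|\mathrm{Im}\,x|$. A point of $E$ can be joined to any point of $\partial\Omega$ in the same half-plane by a radial segment and a circular arc, along which $\int|dx|/|\mathrm{Im}\,x|=O(\log T)$. Since $|U(\bar x)|=|U(x)|$, the last assertion follows.
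\end{proof}

\begin{Lemma}\label{lem:key}
Let $F_i=\Lambda_{P_i}-\Lambda_R$ for finitely many PBDs $P_i$. Let $c_i$ be real numbers such that $G=\sum_ic_iF_i/\phi$ is analytic on $\Omega$. Then
\[
|\ip f{\tilde RG}|\lesssim\|f\|\sum_i|c_i|\max_E|\tilde RF_i|.
\]
\end{Lemma}

\begin{proof}
Discard any $F_i$ that is identically zero. Write $F_i=A_iU_i/\Psi$ by Lemma~\ref{lem:factor}, and $U_i/\phi=S_i+e_i$ by Lemma~\ref{lem:phi}. Then $|e_i|\lesssim|U_i|$ at each point of $E$. Consider
\[
B=\sum_ic_iA_iS_i=\Psi G-\sum_ic_iA_ie_i.
\]
The first expression shows that $B$ can have poles only at zeros of $\phi$. The second shows that it has none there. So $B$ is a polynomial, and $\deg B<Z$ because each $S_i$ vanishes at infinity. By~\eqref{eq:annihilate},
\[
\ell(G)=\ell(G-B/\Psi)=\ell\Big(\sum_ic_iF_i\,\frac{e_i}{U_i}\Big).
\]
Finally, $|\ell(H)|\le\|f\|\max_E|\tilde RH|$ for every function $H$ on $E$.
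\end{proof}

\subsection{Finishing the proof of Theorem~\ref{thm:structure}}

We first cover $\cB$ by a few translates of a subspace $\cW$. We then find a subspace $\cV$, of almost the same dimension, along which $\pbd$ is flat. Last, we compare the two.

\paragraph{Step 1: Linearizing on cells.} Apply Lemma~\ref{lem:phi}(b) to $U=\Lambda_P$. On $E$ we get $|\Lambda_P-\phi S|\lesssim3^{-q}$, so this difference is at most $\gamma/4$. The function $\phi S$ is a polynomial of degree less than $m$ divided by the denominator of $\phi$, and $|\phi S|\lesssim1$ on $E$. Covering a ball in this space of complex dimension $m$, we partition $\cB$ into $M_0$ cells, with
\[
\log M_0=O(m\log(T/\gamma))=O(\log^3(n/\gamma)),
\]
so that $|\Lambda_P-\Lambda_{P'}|\le\gamma$ on $E$ whenever $P$ and $P'$ share a cell.

For such $P,P'$, the function $\Theta=\log\tilde P-\log\tilde P'$ has $|\Theta|\le3\gamma$ on $E$. Since $\tilde P-\tilde P'=\tilde P'(e^\Theta-1)$,
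\[
|\tilde P-\tilde P'-\tilde Q\Theta|\le O(\gamma)|\tilde P-\tilde P'|+3\gamma|\tilde P'-\tilde Q|.
\]
Put $u_P=\tilde Q(\Lambda_P-\Lambda_Q)\in\RR^{2n}$. By Parseval's identity and~\eqref{eq:riemann},
\begin{equation}\label{eq:linear}
\|P-P'-(u_P-u_{P'})\|=O(\gamma r).
\end{equation}

\paragraph{Step 2: The subspace $\cW$.} Choose $D\ge0$ and $P_1,\ldots,P_D\in\cB$ to maximize the $D$-dimensional volume spanned by the vectors $u_{P_i}/(\gamma r)$. The empty family has volume $1$. A maximum exists, since there are finitely many vectors $u_P$, and it has $D\le2n$. Let $\cW$ be the span of the $u_{P_i}$.

Adding a vector cannot increase the volume, so every $u_P$ with $P\in\cB$ is within $\gamma r$ of $\cW$. By~\eqref{eq:linear},
\begin{equation}\label{eq:cells}
\dist(P-P',\cW)\le C_0\gamma r\qquad\text{whenever $P,P'$ share a cell},
\end{equation}
for an absolute constant $C_0$. Removing a vector cannot increase the volume either. So each $u_{P_i}$ is at distance at least $\gamma r$ from the span of the others, and
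\begin{equation}\label{eq:indep}
\Big\|\sum_ic_iu_{P_i}\Big\|\ge\gamma r\|c\|_\infty\qquad\text{for all }c\in\RR^D.
\end{equation}

\paragraph{Step 3: The subspace $\cV$.} For $c\in\RR^D$, let $G_c=\sum_ic_i(\Lambda_{P_i}-\Lambda_Q)/\phi$. Call $c$ \emph{admissible} if $G_c$ is analytic on $\Omega$. This amounts to divisibility by the numerator of $\phi$, so it imposes at most $m$ real linear conditions. For admissible $c$ put $v_c=\tilde QG_c$, and let $\cV$ be the space of these vectors. Since $\phi v_c=\sum_ic_iu_{P_i}$ on $E$, Lemma~\ref{lem:phi}(a) and~\eqref{eq:indep} give
\begin{equation}\label{eq:amplify}
\|v_c\|\ge3^q\gamma r\|c\|_\infty.
\end{equation}
In particular, $\dim\cV\ge D-m$.

Let $R$ be a nearest PBD to $R+f$, where $\|R-Q\|\le5r$. Write each $\Lambda_{P_i}-\Lambda_Q$ as $(\Lambda_{P_i}-\Lambda_R)-(\Lambda_Q-\Lambda_R)$. Lemma~\ref{lem:key} and Claim~\ref{clm:log} then give $|\ip f{\tilde RG_c}|\lesssim r\|c\|_\infty\|f\|$. By the maximum principle and Lemma~\ref{lem:phi}(a), $|G_c|\lesssim\|c\|_\infty$ on $\Omega$. So also $\|(\tilde Q-\tilde R)G_c\|\lesssim r\|c\|_\infty$. Adding these bounds and using~\eqref{eq:amplify} and the choice of $q$, we get
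\begin{equation}\label{eq:orth}
|\ip fv|\le\gamma\|f\|\,\|v\|\qquad\text{for all }v\in\cV.
\end{equation}

Now let $P\in\cB$ and $v\in\cV$ with $\|v\|\le2r$. Consider the Lipschitz function $d(t)=\dist(P+tv,\pbd)$ on $[0,1]$, which has $d(0)=0$. Suppose $d(t)>0$. Let $R$ be a nearest PBD to $P+tv$, and put $f=P+tv-R$. Then $\|R-Q\|\le r+2\|v\|\le5r$, so~\eqref{eq:orth} gives
\[
d(t+\tau)\le\|f+\tau v\|\le d(t)+\tau\gamma\|v\|+O(\tau^2)\qquad\text{as }\tau\downarrow0.
\]
At an interior point where $d$ vanishes and is differentiable, $d'=0$. Hence $d'\le\gamma\|v\|$ almost everywhere, and
\begin{equation}\label{eq:flat}
\dist(P+v,\pbd)\le\gamma\|v\|.
\end{equation}

\paragraph{Step 4: Comparing the subspaces.} If $v\in\cV$ and $\|v\|\le r/2$, then by~\eqref{eq:flat} the point $Q+v$ is within $\gamma r$ of a PBD, which must lie in $\cB$. Project $\{v\in\cV:\|v\|\le r/2\}$ onto $\cW^\perp$. By~\eqref{eq:cells}, the resulting ellipsoid is covered by $M_0$ balls of radius $(C_0+1)\gamma r$. If $j$ of its semi-axes exceed twice this radius, then projecting onto those axes and comparing volumes gives $2^j\le M_0$. So there is a subspace $\cV'\subseteq\cV$, of codimension at most $\log_2M_0$, on which
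\[
\dist(v,\cW)\le4(C_0+1)\gamma\|v\|\le\|v\|/2.
\]
Let $\cW'$ be the projection of $\cV'$ onto $\cW$. It has the same dimension as $\cV'$, and each $u\in\cW'$ is within $O(\gamma)\|u\|$ of $\cV$. The orthogonal complement $\cW''$ of $\cW'$ in $\cW$ has dimension at most $m+\log_2M_0$.

Pick a representative $P'$ of each cell. By~\eqref{eq:cells}, every $P$ in the cell is within $C_0\gamma r$ of $P'+u'+u''$, for some $u'\in\cW'$ and $u''\in\cW''$ of norm at most $2r$. Round $u''$ to a $\gamma r$-net of this ball of $\cW''$. This shows that $\cB$ lies within $O(\gamma r)$ of
\[
M\le M_0(5/\gamma)^{m+\log_2M_0}=\exp\big(O(\log^4(n/\gamma))\big)
\]
translates of $\cV$.

It remains to undo the padding. Let $V$ be the projection of $\cV$ onto $\RR^{n+1}$. Projecting does not increase distances, which gives (b). By~\eqref{eq:flat} with $P=Q$, every $v\in\cV$ is within $\gamma\|v\|$ of $\RR^{n+1}$. So a vector of $V$ of norm at most $r$ is the projection of a vector of $\cV$ of norm at most $2r$, and~\eqref{eq:flat} gives (a). This proves Theorem~\ref{thm:structure}, and with it Theorem~\ref{thm:main}.\qed

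\section{Lower Bound}\label{sec:lower}

As in~\cite{AD15}, we perturb $B=\mathrm{Binomial}(n,1/2)$ by random signs, following~\cite{Pan08}. We need a family of distributions such that:
\begin{enumerate}
\item[(a)] every member is more than $\eps$ away from $\pbd$;
\item[(b)] a random member is hard to tell apart from $B$.
\end{enumerate}
The argument for (a) in~\cite{AD15} uses unimodality, which small perturbations do not destroy. We use smoothness instead.

Assume first that $n\ge n_0$, a large absolute constant. Let $q=\lfloor\sqrt n/10\rfloor$ and $i_j=\lfloor n/2\rfloor+10j$ for $0\le j<q$. With $e_i$ the standard basis vectors, define for $\omega\in\{-1,1\}^q$
\[
Q_\omega=B+\frac{2\eps}q\sum_j\omega_j(e_{i_j}-e_{i_j+1}).
\]
Since $B(i_j)$ and $B(i_j+1)$ are $\Theta(1/q)$, these are distributions when $\eps_0$ is small. Let $\nabla$ be the operator that multiplies the generating function $v[z]=\sum_iv(i)z^i$ by $((1-z)/2)^8$. It does not increase $\ell_1$ norms.

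\begin{Claim}\label{clm:smooth}
If $P\in\pbd$ and $d=\|P-B\|_1\le1/2$, then $\|\nabla(P-B)\|_1=O(d/\sqrt n)$.
\end{Claim}

\begin{proof}
By Lemma~\ref{lem:envelope}(b), $\sigma_P^2=\Omega(n)$. Let $a_i=2p_i-1$. Comparing means and variances gives
\[
\Big|\sum_ia_i\Big|=2|\mu_P-\mu_B|=O(nd),\qquad\sum_ia_i^2=4(\sigma_B^2-\sigma_P^2)=O(n^2d).
\]
For $0\le t\le1$, the PBD with parameters $(1+ta_i)/2$ has variance at least $\sigma_P^2$. Let $z=e^{\ii\theta}$ and $u=|\sin(\theta/2)|$. By~\eqref{eq:modulus}, the product of any $n-2$ or more factors of its generating function has modulus $O(e^{-\Omega(nu^2)})$. Taylor's formula in $t$, with second-order remainder, gives
\[
|P[z]-B[z]|=O\Big(\Big|\sum_ia_i\Big|+\Big(\sum_i|a_i|\Big)^2\Big)e^{-\Omega(nu^2)}=O(n^3d)\,e^{-\Omega(nu^2)}.
\]
After multiplication by $u^8$, this is $O(d/n)$. Parseval's identity gives $\|\nabla(P-B)\|_2=O(d/n)$, and this vector has $n+9$ coordinates.
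\end{proof}

\noindent\textbf{Proof of Item (a):} The vectors $\nabla(e_{i_j}-e_{i_j+1})$ have disjoint supports and $\ell_1$ norm $2$. So $\|\nabla(Q_\omega-B)\|_1=4\eps$. If a PBD $P$ had $\|P-Q_\omega\|_1\le2\eps$, then $\|P-B\|_1\le6\eps$ and $\|\nabla(P-B)\|_1\ge2\eps$. For large $n_0$ this contradicts Claim~\ref{clm:smooth}.

\medskip\noindent\textbf{Proof of Item (b):} Suppose a tester uses $K$ samples. Let $\bar Q$ be the average of $Q_\omega^{\otimes K}$ over $\omega$. By (a), the tester rejects with probability at least $1-\delta$ under $\bar Q$, and at most $\delta$ under $B^{\otimes K}$. By Cauchy--Schwarz,
\begin{equation}\label{eq:second}
\EE_{B^{\otimes K}}\Big[\Big(\frac{\bar Q}{B^{\otimes K}}\Big)^2\Big]\ge\frac{(1-\delta)^2}\delta\ge\frac4{9\delta}.
\end{equation}
The logarithm of the right side is $\Omega(\log(1/\delta))$, since $\delta\le1/3$. Put
\[
b_j=\Big(\frac{2\eps}q\Big)^2\Big(\frac1{B(i_j)}+\frac1{B(i_j+1)}\Big)=O(\eps^2/q).
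\]
For independent uniform $\omega,\omega'$, the left side of~\eqref{eq:second} equals
\[
\EE\Big(1+\sum_j\omega_j\omega_j'b_j\Big)^K\le\prod_j\cosh(Kb_j)\le\exp\Big(O\big(\min\{K^2\eps^4/q,\ K\eps^2\}\big)\Big).
\]
Thus both $K^2\eps^4/q$ and $K\eps^2$ are $\Omega(\log(1/\delta))$. This is the bound of Theorem~\ref{thm:lower}.

\medskip Finally, let $2\le n<n_0$, and take the single alternative $Q=(1-9\eps)B+9\eps(e_0+e_n)/2$. Its variance is at least $n/4+9\eps n^2/8$. For every PBD $P$,
\[
\Var(Q)\le\EE_Q(X-\mu_P)^2\le n/4+n^2\dtv(P,Q),
\]
so $\dtv(Q,\pbd)>\eps$. The second moment in~\eqref{eq:second} is now $(1+O(\eps^2))^K$. Hence $K=\Omega(\log(1/\delta)/\eps^2)$, which suffices because $n$ is bounded. This completes the proof of Theorem~\ref{thm:lower}.\qed

\end{document}
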